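\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Proj}{R\mbox{-{\rm Proj}}}
\newcommand{\Inj}{R\mbox{-{\rm Inj}}}
\newcommand{\GProj}{R\mbox{-{\rm GProj}}}
\newcommand{\GInj}{R\mbox{-{\rm GInj}}}

\begin{document}
\title[Homotopy Equivalences from Balanced Pairs]
{A Direct Proof of the Homotopy Equivalence for Balanced Pairs}
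\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that the two subcategories in
a balanced pair of finite dimension have triangle-equivalent homotopy
categories. One $2\times 2$ matrix shortens the resolutions of all the
terms of a complex at once. After finitely many steps the equivalence
follows from Yoneda's Lemma. The proof needs neither derived
categories nor model structures, and it shows that the admissibility
hypothesis can be dropped. As an application, we recover the
equivalences for left-Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\X$ and $\Y$ are full additive subcategories of an
abelian category $\A$. A complex $Z$ in $\A$ is \emph{right
$\X$-acyclic} if $\Hom_\A(X,Z)$ is acyclic for every $X\in\X$, and
\emph{left $\Y$-acyclic} if $\Hom_\A(Z,Y)$ is acyclic for every
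$Y\in\Y$. We call $Z$ \emph{balanced} if it has both properties. A
balanced complex is not required to be exact in $\A$.

An \emph{$\X$-resolution} of an object $M$ is a right $\X$-acyclic
complex
$$\cdots\longrightarrow X_2\longrightarrow X_1\longrightarrow X_0
\longrightarrow M\longrightarrow 0$$
with all $X_j\in\X$. The $X_j$ are its \emph{terms}, and it has
\emph{length at most $r$} if $X_j=0$ for $j>r$. The definition of a
\emph{$\Y$-coresolution} is dual. In this language, the notion
introduced by Chen in \cite[Definition 1.1]{Ch} reads as follows.

\begin{defn}
The pair $(\X,\Y)$ is a \emph{balanced pair} if every object of $\A$
has a balanced $\X$-resolution and a balanced $\Y$-coresolution. It is
\emph{of finite dimension} if there is an integer $r$ such that every
object has an $\X$-resolution and a $\Y$-coresolution of length at
most $r$.
\end{defn}

Chen also asks that $\X$ be contravariantly finite and $\Y$
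covariantly finite, which follows from the existence of resolutions
and coresolutions. He calls the pair \emph{admissible} if the maps
$X_0\to M$ above are always epic.

Write $\K(-)$ for the homotopy category of unbounded complexes. For
admissible pairs, the following is the main result of \cite{Ch}. Our
purpose is to give a simpler proof of it.

\vskip 5pt

\noindent{\bf Theorem A.}\; \emph{For any balanced pair $(\X,\Y)$ of
finite dimension in $\A$, admissible or not, the categories $\K(\X)$
and $\K(\Y)$ are triangle-equivalent.}

\vskip 5pt

The idea is to replace a complex $M$ by a complex $N$ whose terms have
shorter $\X$-resolutions, using an explicit map $N\to M$ with
contractible kernel. Such a map is inverted by $\Hom(X,-)$ and by
$\Hom(-,Y)$, for arbitrary complexes $X\in\K(\X)$ and $Y\in\K(\Y)$.
Carrying both properties through the induction makes the equivalence
formal. The proof occupies Sections 2--4. It uses the Comparison
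Theorem for resolutions, the long exact cohomology sequence, and
standard generalities on triangle functors.

For a ring $R$, let $\Proj$, $\Inj$, $\GProj$ and $\GInj$ be the
categories of projective, injective, Gorenstein projective and
Gorenstein injective left modules (see \cite{EJ}). The ring is
\emph{left-Gorenstein} if the left modules of finite projective
dimension are exactly those of finite injective dimension. In Section
5 we deduce \cite[Theorem B]{Ch}, relying as Chen does on a theorem of
Beligiannis.

\vskip 5pt

\noindent{\bf Theorem B.}\; \emph{Over a left-Gorenstein ring $R$,
there is a triangle-equivalence from $\K(\GProj)$ to $\K(\GInj)$ which
induces one from $\K(\Proj)$ to $\K(\Inj)$.}

\vskip 5pt

Let us compare with earlier proofs. Chen first shows that right
$\X$-acyclic and left $\Y$-acyclic complexes coincide. He resolves a
complex by means of a system of higher homotopies, a spectral sequence
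and an inductive lifting of chain maps. He then proves that right
$\X$-acyclic complexes in $\X$ are contractible, and identifies
$\K(\X)$ and $\K(\Y)$ with a common Verdier quotient. Later treatments
use cotorsion pairs of complexes or model structures. Ren \cite{Ren}
treats cotorsion triples, and Wang and Estrada \cite{WE} extend Theorem
B to a larger class of rings. Hu, Ren, Yang and You \cite{HRYY} give a
criterion for the equivalence in complete and cocomplete abelian
categories, and Yang and Fu \cite{YF} treat $Q$-shaped modules. These
papers reach situations that we do not consider.

One can also derive the admissible case from the unbounded resolution
theorem for exact categories (\cite[Theorem 4.1]{HR}; compare
\cite[Lemma I.4.6]{Har}). That route again needs the coincidence of
the two acyclicity conditions and a study of acyclic complexes in
$\X$, and it builds resolutions by an infinite iteration, one degree
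at a time.

Our argument requires no comparison of the two acyclicity conditions,
no analysis of acyclic complexes in $\X$, no localization and no
passage to a limit. Its basic construction does have precedents,
notably in \cite{HR} and in Positselski's work \cite{Pos}; they are
described in Remark \ref{rem:credit}.

We end with our conventions. Complexes are indexed cohomologically,
and we omit the degree from the notation for morphisms when it is
clear. We abbreviate $\Hom_{\K(\A)}$ to $\Hom_\K$. For complexes $M$
and $N$, the Hom complex $\Hom^\bullet(M,N)$ has
$\prod_n\Hom_\A(M^n,N^{n+m})$ in degree $m$, and its zeroth cohomology
is $\Hom_\K(M,N)$. A complex is \emph{contractible} if its identity is
null-homotopic.

\section{Balanced Complex and Balanced Equivalence}

In this section we record two elementary facts. From here until the
end of Section 4, $(\X,\Y)$ is a balanced pair in $\A$.

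The Comparison Theorem says that any two $\X$-resolutions of an object
are homotopy equivalent, by chain maps which are the identity on that
object (\cite[p.169, Ex.2]{EJ}; the proof is the usual one for
projective resolutions). Additive functors preserve homotopy
equivalences. Hence \emph{every $\X$-resolution is balanced}.

\begin{lem}\label{lem:syzygy}
Let $\cdots\to X_1\to X_0\stackrel{p}\to M\to 0$ be an
$\X$-resolution, and put $K=\Ker p$. Then
$\cdots\to X_2\to X_1\to K\to 0$ is an $\X$-resolution, and the
complex $0\to K\to X_0\to M\to 0$ is balanced.
\end{lem}

\begin{proof}
For $X\in\X$, the map $\Hom_\A(X,p)$ is surjective with kernel
$\Hom_\A(X,K)$. So both complexes in the conclusion are right
$\X$-acyclic. The resolutions of $M$ and $K$ are balanced, and thus
for $Y\in\Y$ we have exact sequences
\begin{gather*}
0\to\Hom_\A(M,Y)\to\Hom_\A(X_0,Y)\to\Hom_\A(X_1,Y)\to\Hom_\A(X_2,Y),\\
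0\to\Hom_\A(K,Y)\to\Hom_\A(X_1,Y)\to\Hom_\A(X_2,Y).
\end{gather*}
Together they show that
$0\to\Hom_\A(M,Y)\to\Hom_\A(X_0,Y)\to\Hom_\A(K,Y)\to 0$ is exact.
\end{proof}

\begin{defn}
A chain map $f$ is a \emph{balanced equivalence} if $\Hom_\K(X,f)$ and
$\Hom_\K(f,Y)$ are bijective for all complexes $X\in\K(\X)$ and
$Y\in\K(\Y)$.
\end{defn}

Balanced equivalences are closed under composition. The next lemma
supplies all the examples that we need.

\begin{lem}\label{lem:kernel}
Let $0\to C\to N\stackrel{f}\to M\to 0$ be a sequence of chain maps
such that $0\to C^n\to N^n\to M^n\to 0$ is a balanced complex for each
$n$. If $C$ is contractible, then $f$ is a balanced equivalence.
\end{lem}

\begin{proof}
Take $X\in\K(\X)$ and $Y\in\K(\Y)$. Products of exact sequences of
abelian groups are exact, so we have exact sequences of complexes
\begin{gather*}
0\to\Hom^\bullet(X,C)\to\Hom^\bullet(X,N)\to\Hom^\bullet(X,M)\to 0,\\
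0\to\Hom^\bullet(M,Y)\to\Hom^\bullet(N,Y)\to\Hom^\bullet(C,Y)\to 0.
\end{gather*}
Since $C$ is contractible, $\Hom^\bullet(X,C)$ and $\Hom^\bullet(C,Y)$
are acyclic. The long exact cohomology sequences give the result.
\end{proof}

\section{Resolution of Complexes}

In this section we construct balanced equivalences. The following
proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $(M,d)$ be a complex in $\A$ and let $r\geq 0$. Suppose that each
$M^n$ is given an $\X$-resolution of length at most $r$. Then there is
a balanced equivalence $X\to M$ with $X\in\K(\X)$. Moreover, each
$X^n$ may be taken to be a finite direct sum of terms of the given
resolutions.
\end{prop}

\begin{proof}
We use induction on $r$. Let $p\colon T^n\to M^n$ be the last map in
the resolution of $M^n$. Since $T^n\in\X$, we may choose morphisms
$\delta\colon T^n\to T^{n+1}$ with $p\delta=dp$. Then
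$p\delta\delta=ddp=0$.

Assume that $r=0$. Each complex $0\to T^n\to M^n\to 0$ is then
balanced. In particular $\Hom_\A(T^n,p)$ is injective, whence
$\delta\delta=0$. So $(T,\delta)$ is a complex, and $p\colon T\to M$
is a balanced equivalence by Lemma \ref{lem:kernel} with $C=0$.

Assume that $r\geq 1$, and let $K^n\subseteq T^n$ be the kernel of
$p$. The two identities above show that $\delta$ maps $K^n$ into
$K^{n+1}$ and that $\delta\delta$ maps $T^n$ into $K^{n+2}$. We may
therefore define
\begin{equation}\label{eq:matrix}
N^n=T^n\oplus K^{n+1},\qquad
d_N=\begin{pmatrix}\delta&1\\-\delta\delta&-\delta\end{pmatrix}
\colon T^n\oplus K^{n+1}\longrightarrow T^{n+1}\oplus K^{n+2},
\end{equation}
where $1$ stands for the inclusion. This is a complex, because
$$d_Nd_N=\begin{pmatrix}
\delta\delta-\delta\delta&\delta-\delta\\
-\delta\delta\delta+\delta\delta\delta&-\delta\delta+\delta\delta
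\end{pmatrix}=0.$$
The map $f=(p\;\;0)\colon N\to M$ is a chain map, because
$fd_N=(p\delta\;\;0)=df$.

The kernel $C$ of $f$ has terms $C^n=K^n\oplus K^{n+1}$. It is
contracted by
$h=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\colon
C^n\to C^{n-1}$, since
$$d_Ch+hd_C=\begin{pmatrix}1&0\\-\delta&0\end{pmatrix}
+\begin{pmatrix}0&0\\\delta&1\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
In degree $n$, the sequence $0\to C\to N\to M\to 0$ is the direct sum
of
$$0\to K^n\to T^n\to M^n\to 0\quad\mbox{and}\quad
0\to K^{n+1}\stackrel{1}\to K^{n+1}\to 0\to 0.$$
The first is balanced by Lemma \ref{lem:syzygy} and the second is
split exact. By Lemma \ref{lem:kernel}, $f$ is a balanced equivalence.

Finally, Lemma \ref{lem:syzygy} gives $K^{n+1}$ an $\X$-resolution of
length at most $r-1$. Adding $T^n$ to its zeroth term, we get such a
resolution of $N^n$, whose terms are finite direct sums of the given
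ones. The induction hypothesis yields a balanced equivalence $X\to N$
with $X$ of the required form. Compose it with $f$.
\end{proof}

Passing to $\A^{\rm op}$ interchanges the roles of $\X$ and $\Y$, and
preserves the notions of balanced pair and balanced equivalence. So
the proposition and its dual give the following.

\begin{cor}\label{cor:both}
If $(\X,\Y)$ is of finite dimension, then every complex $M$ in $\A$
admits balanced equivalences $X\to M$ and $M\to Y$ with $X\in\K(\X)$
and $Y\in\K(\Y)$. \hfill $\square$
\end{cor}

\begin{rem}\label{rem:credit}
The maps $(p\;\;dp)$ define a chain map to $M$ from the standard
contractible complex with terms $T^n\oplus T^{n-1}$. Up to a shift,
the complex $N$ in (\ref{eq:matrix}) is isomorphic to its kernel.
Covering by contractible objects is a known device; Positselski
iterates it and totalizes the resulting finite resolution in
\cite[Section 3.6]{Pos}. One may also view $N^n$ as the pullback of
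$p\colon T^{n+1}\to M^{n+1}$ along $dp\colon T^n\to M^{n+1}$, split by
$\delta$. Henrard and van Roosmalen use such split pullbacks to lower
the resolution dimension, one degree at a time, in
\cite[Lemma 4.2]{HR}. A pullback in a single degree, with contractible
kernel, also occurs in the proof of \cite[Proposition 3.2]{HRYY}. The
simplification here comes from treating all degrees together, and from
observing that each step is already a balanced equivalence.
\hfill $\square$
\end{rem}

\section{Proof of Theorem A}

In this section we assume that $(\X,\Y)$ is of finite dimension, and
we deduce Theorem A from Corollary \ref{cor:both}.

For each complex $M$, choose a balanced equivalence
$\theta_M\colon M\to L(M)$ with $L(M)\in\K(\Y)$. The bijectivity of
$\Hom_\K(\theta_M,Y)$ for all $Y\in\K(\Y)$ says that $L$ is a left
adjoint of the inclusion $\K(\Y)\to\K(\A)$, with unit $\theta$. On a
morphism $g\colon M\to M'$ it is determined by
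$L(g)\theta_M=\theta_{M'}g$. An adjoint of a triangle functor is a
triangle functor (\cite[Lemma 5.3.6]{Ne} and its dual). Hence $L$
restricts to a triangle functor $F\colon\K(\X)\to\K(\Y)$.

\begin{thm}\label{thm:A}
The functor $F\colon\K(\X)\to\K(\Y)$ is a triangle-equivalence.
\end{thm}

\begin{proof}
It is enough to show that $F$ is fully faithful and dense
(\cite[p.4]{Ha}). Let $X,X'\in\K(\X)$. As $\theta_{X'}$ and $\theta_X$
are balanced equivalences, both maps in
$$\Hom_\K(X,X')\xrightarrow{\;\theta_{X'}\circ-\;}\Hom_\K(X,FX')
\xleftarrow{\;-\circ\theta_X\;}\Hom_\K(FX,FX')$$
are bijective. A morphism $g\colon X\to X'$ and its image $F(g)$ are
sent to the same element of the middle group. Thus $F$ is fully
faithful.

Let $Y\in\K(\Y)$. By Corollary \ref{cor:both} there is a balanced
equivalence $\varepsilon\colon X\to Y$ with $X\in\K(\X)$. Write
$\varepsilon=u\theta_X$ with $u\colon FX\to Y$ in $\K(\Y)$. For every
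$Y'\in\K(\Y)$, the maps $\Hom_\K(\varepsilon,Y')$ and
$\Hom_\K(\theta_X,Y')$ are bijective, and hence so is $\Hom_\K(u,Y')$.
By Yoneda's Lemma, $u$ is an isomorphism. Thus $F$ is dense.
\end{proof}

\begin{rem}
Testing against complexes concentrated in one degree shows that
$\Hom_\A(\theta_X,Y)$ is a quasi-isomorphism for each $Y\in\Y$. So for
an admissible pair, the maps $\theta_X$ are among the choices allowed
in the construction of \cite[Section 4]{Ch}, and $F$ is the functor
defined there. \hfill $\square$
\end{rem}

\section{Proof of Theorem B}

In this section $R$ is a left-Gorenstein ring, $\A$ is its category of
left modules, $\X=\GProj$ and $\Y=\GInj$. Let $\LL$ be the class of
modules of finite projective dimension, or equivalently of finite
injective dimension. It contains the projective and the injective
modules, and is closed under syzygies and cosyzygies.

We quote the following from Beligiannis \cite[Theorem 6.9]{Bel}; see
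also \cite[Theorems 2.25 and 2.26]{EEG}.
\begin{enumerate}
\item $\Ext^1_R(G,W)=0=\Ext^1_R(W,H)$ for all $G\in\X$, $W\in\LL$ and
$H\in\Y$.
\item Each module $M$ fits into exact sequences $0\to W\to G\to M\to0$
and $0\to M\to H\to W'\to 0$ with $G\in\X$, $H\in\Y$ and $W,W'\in\LL$.
\item There is an integer $s$ bounding the projective and injective
dimensions of all modules in $\LL$.
\end{enumerate}

The next lemma is known. We include the standard argument, which
\cite[Proposition 2.6]{Ch} credits to Enochs, Jenda, Torrecillas and
Xu.

\begin{lem}\label{lem:gor}
The pair $(\X,\Y)$ is a balanced pair of finite dimension. For a
module in $\LL$, every projective resolution is an $\X$-resolution and
every injective resolution is a $\Y$-coresolution.
\end{lem}

\begin{proof}
We claim that any exact sequence $0\to W\to B\to M\to 0$ with
$W\in\LL$ is balanced. It is right $\X$-acyclic by (1). Embed $W$ in
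an injective module $I$. Since $I/W\in\LL$, any map $W\to H$ with
$H\in\Y$ extends to $I$ by (1). As $W\to I$ extends to $B$, so does
$W\to H$. This proves the claim.

Splicing such sequences, we see that a projective resolution of a
module in $\LL$ is a balanced $\X$-resolution. By (2) and (3), one
more splice gives every module a balanced $\X$-resolution of length at
most $s+1$. The assertions on coresolutions are proved dually.
\end{proof}

\begin{thm}
The functor $F\colon\K(\GProj)\to\K(\GInj)$ is a triangle-equivalence,
and it induces a triangle-equivalence $\K(\Proj)\to\K(\Inj)$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:gor} and Theorem
\ref{thm:A}. The terms of a complex $P\in\K(\Proj)$ lie in $\LL$.
Apply the dual of Proposition \ref{prop:key} to injective resolutions
of these terms of length at most $s$. We obtain a balanced equivalence
from $P$ to a complex of injective modules, which we may take as
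$\theta_P$. Then $F$ maps $\K(\Proj)$ into $\K(\Inj)$.

Conversely, let $I\in\K(\Inj)$. Proposition \ref{prop:key}, applied to
projective resolutions of length at most $s$, gives a balanced
equivalence $P\to I$ with $P\in\K(\Proj)$. As in the proof of Theorem
\ref{thm:A}, it follows that $I\simeq FP$. So the restriction of $F$
is dense as well as fully faithful.
\end{proof}

\end{document}
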